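\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WS}{\ensuremath{\mathit{WS}}}
\newcommand{\WSSS}{\ensuremath{\mathit{WS}^3}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\DP}{\textsf{DP}}
\newcommand{\LT}{\textsc{LayeredTermination}}
\newcommand{\SC}{\textsc{StrongConsensus}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
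\newcommand{\ptrans}[1]{\overset{#1}{\dashrightarrow}}

\title{\textbf{Strongly Silent Population Protocols:\\ Two Formulas and One Protocol}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Population protocols describe how a crowd of indistinguishable agents with finite memory can agree on a property of its input. Whether a protocol always reaches agreement is decidable, but at a prohibitive cost. Blondin, Esparza, Jaax and Meyer defined a class \WSSS{} of protocols for which agreement is guaranteed. They proved that its membership problem is in \DP{}, and that it nevertheless computes every Presburger predicate.

We give a short proof of both results. For the first, Farkas' lemma turns the conditions on executions, traps and siphons into linear constraints, so that membership can be read off two explicit formulas. For the second, a single protocol with three rules handles an arbitrary Presburger predicate, and no closure property of \WSSS{} is needed.
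\end{abstract}

\section{Introduction}

In a population protocol~\cite{AADFP06}, agents with finitely many states meet in pairs and change their states according to a fixed set of rules. Every state carries an output bit. The protocol is \emph{well-specified} if, on each input, all fair executions settle on the same unanimous output. The class \WS{} of well-specified protocols computes precisely the predicates of Presburger arithmetic~\cite{AADFP06,AAER07}. Membership in \WS{} is decidable, but Petri net reachability reduces to it~\cite{EGLM17}, and so it is not primitive recursive (see the survey~\cite{Esp21}).

To avoid this cost, Blondin, Esparza, Jaax and Meyer~\cite{BEJM17} introduced the subclass \WSSS{} of \emph{well-specified strongly silent} protocols. It is defined by two properties, \LT{} and \SC{}. Their main result has two parts:
\begin{itemize}
\item[(I)] \emph{Complexity}: the membership problem for \WSSS{} is in \DP{}, that is, it is the intersection of a language in \NP{} and a language in \coNP{}.
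\item[(II)] \emph{Expressiveness}: \WSSS{} computes the same predicates as \WS{}.
\end{itemize}
In this paper we prove both parts, for the same class, by shorter arguments.

The original proof of (I) assembles several algorithms. It tests the termination of a layer with a polynomial-time algorithm for linear programming, and the interference between layers with a criterion on multiset differences. It handles traps and siphons by computing maximal ones greedily, inside a procedure that guesses a counterexample in stages and ends with an integer program. Of these tools we keep only the fact that integer programming is in \NP{}. The termination of a layer and the absence of a bad trap or siphon both say that some linear system has no solution, so Farkas' lemma gives each of them a linear certificate. Interference between layers, if it occurs at all, occurs with four agents. After three lemmas of a few lines each, we can write down formulas $\Phi$ and $\Psi$ such that a protocol is in \WSSS{} exactly when $\Phi$ is satisfiable and $\Psi$ is not.

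The original proof of (II) is the longer one. It verifies a threshold protocol and a remainder protocol, and then shows that \WSSS{} is closed under a product construction. This requires carrying flow equations, traps, siphons, terminal configurations and layers through projections. We take the boolean combination inside the output function of one leader, who gathers all the linear forms at once. We also allow \emph{every} exchange with the leader that preserves the sum and makes the other agent's value smaller. Termination then holds by design, and correctness follows by exhibiting one available exchange.

Most ingredients have a history. The Farkas certificate for a layer, and the use of variables for layer numbers, appear in the implementation described in~\cite{BEJM17}. Ezpeleta, Couvreur and Silva~\cite{ECS93} obtain traps and siphons from solutions of linear inequalities, and the trap inequation of Esparza and Melzer~\cite{EM00} dualizes such a description. Lemma~\ref{lem:siphon} adapts their idea to a variable set of transitions. A different small formula for the trap and siphon conditions follows from the work of Blondin, Finkel, Haase and Haddad~\cite{BFHH16}, who encode a fixed-point computation of Fraca and Haddad~\cite{FH15}; see also~\cite{BEHKM20}. Our protocol is a vector-valued variant of the threshold protocol of Angluin et al.~\cite{AADFP06}. The sum invariant, the trap of leaders, and the idea of splitting opinion changes between two layers come from its analysis in~\cite{BEJM17}. No lemma of~\cite{BEJM17} is assumed below.

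Section~\ref{sec:prelims} fixes notation and states the two textbook facts used for (I). Section~\ref{sec:dp} recalls the class \WSSS{} and proves (I). Section~\ref{sec:expr} proves (II), and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Multisets.}
We identify multisets over a finite set $E$ with vectors in $\N^E$, which are added and compared componentwise. For $M \in \N^E$ and $P \subseteq E$, we write $M(P) = \sum_{e \in P} M(e)$, $|M| = M(E)$ and $\supp M = \{e : M(e) > 0\}$. The scalar product is denoted by a dot, and $[n] = \{1, \dots, n\}$.

\paragraph{Population protocols.}
A \emph{protocol} $\PP = (Q,T,\Sigma,I,O)$ has nonempty finite sets $Q$ of states and $\Sigma$ of input symbols, maps $I \colon \Sigma \to Q$ and $O \colon Q \to \{0,1\}$, and a set $T \subseteq Q^2 \times Q^2$ of \emph{transitions}. Each pair of states is the left side of at least one transition. For a transition $t = (p,q) \mapsto (p',q')$, let $\pre(t)$ and $\post(t)$ be the two-element multisets formed by $p,q$ and by $p',q'$, and let $\Delta(t) = \post(t) - \pre(t)$. We extend these three maps linearly to $\N^T$; for instance, $\pre(x) = \sum_t x(t)\pre(t)$. A transition is \emph{silent} if $\Delta(t) = 0$. The set of non-silent transitions is denoted by $N$.

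A \emph{configuration} is a multiset $C \in \N^Q$ with $|C| \geq 2$, whose elements we call \emph{agents}. It \emph{enables} $t$ if $C \geq \pre(t)$, and then $C \trans{t} C + \Delta(t)$ is a \emph{step}. For $U \subseteq T$, a configuration is \emph{$U$-terminal} if it enables no transition of $U \cap N$. It is \emph{terminal} if it is $T$-terminal.

\paragraph{Predicates computed by protocols.}
An \emph{input} is a multiset $X \in \N^\Sigma$ with $|X| \geq 2$. Replacing each symbol $\sigma$ by $I(\sigma)$ gives the \emph{initial} configuration $I(X)$. An \emph{execution} is an infinite sequence of configurations linked by steps. It is \emph{fair} if, whenever $C$ occurs infinitely often and there is a step from $C$ to $C'$, it moves from $C$ to $C'$ infinitely often. A protocol \emph{computes} a predicate $\varphi$ if, in every fair execution from any $I(X)$, all agents have output $\varphi(X)$ from some point on. It is \emph{well-specified} if it computes some predicate.

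\paragraph{Linear constraints.}
A \emph{formula} is a boolean combination of linear inequalities with integer coefficients, whose variables range over $\N$. We use two standard facts.

\begin{fact}\label{fact:np}
Satisfiability of formulas is in \NP{}.
\end{fact}

Indeed, one guesses which inequalities hold and is left with an integer program~\cite[Sect.~17.1]{Sch86}.

\begin{fact}[Farkas' lemma]\label{fact:farkas}
Let $A \in \Z^{E \times F}$ and $r \in \N^E$. Some $z \in \N^F$ satisfies $Az \geq r$ if and only if no $y \in \N^E$ satisfies $y^\top A \leq 0$ and $y \cdot r > 0$.
\end{fact}

The usual statement is for nonnegative rational $y$ and $z$~\cite[Sect.~7.3]{Sch86}. As $r \geq 0$, a solution of either system remains one when we clear its denominators.

\section{Deciding membership in \WSSS{} with two formulas}\label{sec:dp}

Fix a protocol $\PP = (Q,T,\Sigma,I,O)$. We recall the two defining properties of \WSSS{} in turn, and translate each into a formula.

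\subsection{Layered termination}

Call $S \subseteq T$ \emph{terminating} if there is no infinite sequence of consecutive steps that uses only transitions of $S \cap N$.

\begin{definition}[\cite{BEJM17}]\label{def:lt}
The protocol satisfies \LT{} if $T$ can be partitioned into nonempty \emph{layers} $T_1, \dots, T_k$ such that, for each $i \in [k]$:
\begin{itemize}
\item[(a)] $T_i$ is terminating;
\item[(b)] if $C \trans{t} C'$ with $t \in T_i$, and $C$ is $(T_1 \cup \dots \cup T_{i-1})$-terminal, then so is $C'$.
\end{itemize}
\end{definition}

In~\cite{BEJM17}, condition (a) asks that every execution of the layer be eventually constant, and (b) is stated for finite sequences of steps. These are the same conditions, as one sees by deleting silent steps and by induction, respectively.

\begin{lemma}\label{lem:rank}
A set $S \subseteq T$ is terminating if and only if some $w \in \N^Q$ satisfies $w \cdot \Delta(t) \leq -1$ for all $t \in S \cap N$.
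\end{lemma}

\begin{proof}
If $w$ exists, then every step by $S \cap N$ decreases the natural number $w \cdot C$. Otherwise Fact~\ref{fact:farkas}, applied to the rows $-\Delta(t)$ and the all-ones vector $r$, gives a nonempty multiset $x$ over $S \cap N$ with $\post(x) \geq \pre(x)$. Both sides have size $2|x|$, so they are equal. Firing the transitions of $x$ on disjoint pairs of agents leads from the configuration $\pre(x)$ back to itself, and this can be repeated forever.
\end{proof}

\begin{lemma}\label{lem:four}
If condition (b) fails, then it fails for a step with $|C| \leq 4$.
\end{lemma}

\begin{proof}
In a step $C \trans{t} C'$ that violates (b), the configuration $C'$ enables a non-silent transition $u$ of an earlier layer. Keep the two agents that perform $t$ and two agents that enable $u$ afterwards, and delete all others. Deleting agents from $C$ enables nothing new, so the smaller step still violates (b).
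\end{proof}

Let $n = |T|$. We use a variable $\ell(t)$ for the layer of each transition $t$, and vectors of variables $w_1, \dots, w_n$ indexed by $Q$. For a fixed configuration $C$, the formula
\[
  \mathrm{Quiet}(C,t) \;=\; \bigwedge_{u \in N,\ \pre(u) \leq C} \ell(u) \geq \ell(t)
\]
says that $C$ is terminal for the layers preceding that of $t$. Define
\begin{align*}
  \Phi \;=\; & \bigwedge_{t \in T} 1 \leq \ell(t) \leq n
  \;\land \bigwedge_{i \in [n],\ t \in N} \bigl(\ell(t) = i \rightarrow w_i \cdot \Delta(t) \leq -1\bigr) \\
  & \land \bigwedge_{C \trans{t} C',\ |C| \leq 4} \bigl(\mathrm{Quiet}(C,t) \rightarrow \mathrm{Quiet}(C',t)\bigr).
\end{align*}
The last conjunction ranges over at most $n(|Q|+1)^2$ steps, so $\Phi$ can be built in polynomial time.

\begin{proposition}\label{prop:phi}
$\PP$ satisfies \LT{} if and only if $\Phi$ is satisfiable.
\end{proposition}

\begin{proof}
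The partitions of $T$ into layers are obtained by listing, in order, the nonempty level sets of the maps $\ell \colon T \to [n]$. Given $\ell$, the second part of $\Phi$ is solvable exactly when (a) holds, by Lemma~\ref{lem:rank}. The third part is true exactly when (b) holds, by Lemma~\ref{lem:four}.
\end{proof}

\subsection{Strong consensus}

A transition $t$ \emph{consumes from} $P \subseteq Q$ if $\pre(t)(P) > 0$, and \emph{produces into} $P$ if $\post(t)(P) > 0$. Given $U \subseteq T$, the set $P$ is a \emph{$U$-siphon} if every transition of $U$ that produces into $P$ also consumes from it. It is a \emph{$U$-trap} if every transition of $U$ that consumes from $P$ also produces into it.

\begin{definition}[\cite{BEJM17}]\label{def:sc}
Let $C, C'$ be configurations, $x \in \N^T$ and $U = \supp x$. We write $C \ptrans{x} C'$ if the following hold:
\begin{itemize}
\item \emph{flow equation}: $C' = C + \Delta(x)$;
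\item \emph{siphon condition}: no transition of $U$ consumes from a $U$-siphon $P$ with $C(P) = 0$;
\item \emph{trap condition}: no transition of $U$ produces into a $U$-trap $P$ with $C'(P) = 0$.
\end{itemize}
If such an $x$ exists, then $C'$ is \emph{potentially reachable} from $C$. The protocol satisfies \SC{} if, for each initial $C$, there is a bit $b$ such that all agents of all terminal configurations potentially reachable from $C$ have output $b$.
\end{definition}

The last two conditions quantify over all sets of states. Farkas' lemma replaces each of these quantifiers by the choice of one vector.

\begin{lemma}\label{lem:siphon}
The siphon condition holds if and only if some $z \in \N^T$ with $\supp z \subseteq U$ satisfies
\[
  \post(z)(q) \;\geq\; 2\pre(z)(q) + \pre(x)(q) \qquad \text{for every state $q$ with } C(q) = 0.
\]
\end{lemma}

\begin{proof}
Let $E = \{q : C(q) = 0\}$. Apply Fact~\ref{fact:farkas} with $A(q,t) = \post(t)(q) - 2\pre(t)(q)$ and $r(q) = \pre(x)(q)$, for $q \in E$ and $t \in U$. It shows that $z$ fails to exist exactly when some $y \in \N^Q$ with $\supp y \subseteq E$ satisfies
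\begin{equation}\label{eq:dual}
  y \cdot \pre(x) > 0 \qquad\text{and}\qquad y \cdot \post(t) \leq 2\, y \cdot \pre(t) \ \text{ for all } t \in U.
\end{equation}
The support of such a $y$ is a $U$-siphon that violates the siphon condition. Conversely, the indicator vector of a violating siphon satisfies~\eqref{eq:dual}, because $|\post(t)| = 2$.
\end{proof}

Thus the siphon condition is equivalent to the existence of $z$ satisfying the formula
\begin{align*}
  \mathrm{Siphon}(C,x,z) \;=\; & \bigwedge_{t \in T} \bigl(x(t) = 0 \rightarrow z(t) = 0\bigr) \\
  & \land \bigwedge_{q \in Q} \bigl(C(q) = 0 \rightarrow \post(z)(q) \geq 2\pre(z)(q) + \pre(x)(q)\bigr).
\end{align*}
Exchanging $\pre$ and $\post$ turns siphons into traps. Hence the same exchange yields a formula $\mathrm{Trap}(C',x,z)$ for the trap condition.

\begin{example}
We borrow an instance from~\cite{BEJM17}. Let $x$ consist of one copy each of the transitions $t_1 = (A,B) \mapsto (a,b)$ and $t_2 = (A,b) \mapsto (A,a)$ of the majority protocol. The flow equation holds for $C = \{A,B\}$ and $C' = \{a,a\}$. However, $\mathrm{Trap}(C',x,z)$ requires $z(t_1) \geq z(t_2) + 1$ at state $A$ and $z(t_2) \geq 2z(t_1) + 1$ at state $b$. So $C \ptrans{x} C'$ is false.
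\end{example}

Let $Q_{\mathrm{in}} = \{I(\sigma) : \sigma \in \Sigma\}$. We use vectors of variables $C, C_b$ indexed by $Q$ and $x_b, z_b, z'_b$ indexed by $T$, for $b \in \{0,1\}$. Define
\begin{align*}
  \Psi \;=\; C(Q_{\mathrm{in}}) = |C| \;\land\; |C| \geq 2 \;\land \bigwedge_{b \in \{0,1\}} \Bigl( & C_b = C + \Delta(x_b) \\[-6pt]
  & \land\; \mathrm{Siphon}(C,x_b,z_b) \;\land\; \mathrm{Trap}(C_b,x_b,z'_b) \\
  & \land\; C_b(O^{-1}(b)) \geq 1 \;\land \bigwedge_{t \in N} \neg\bigl(C_b \geq \pre(t)\bigr) \Bigr).
\end{align*}
This formula can also be built in polynomial time.

\begin{proposition}\label{prop:psi}
$\PP$ satisfies \SC{} if and only if $\Psi$ is unsatisfiable.
\end{proposition}

\begin{proof}
The property fails exactly when there is an initial $C$ such that, for each $b \in \{0,1\}$, some terminal $C_b$ potentially reachable from $C$ contains an agent with output $b$. By Lemma~\ref{lem:siphon} and its version for traps, this is what $\Psi$ expresses. Note that the flow equation forces $|C_b| = |C| \geq 2$.
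\end{proof}

\subsection{The class \WSSS{}}

By definition, \WSSS{} consists of the protocols that satisfy both \LT{} and \SC{}.

\begin{theorem}\label{thm:dp}
Membership in \WSSS{} is in \DP{}. More precisely, from a protocol one can construct in polynomial time two formulas $\Phi$ and $\Psi$ such that the protocol is in \WSSS{} if and only if $\Phi$ is satisfiable and $\Psi$ is unsatisfiable.
\end{theorem}

\begin{proof}
The second statement is given by Propositions~\ref{prop:phi} and~\ref{prop:psi}. By Fact~\ref{fact:np}, the condition on $\Phi$ is in \NP{} and the condition on $\Psi$ is in \coNP{}.
\end{proof}

The following observation explains the definition of the class. For completeness, the appendix repeats its routine proof, along the lines of~\cite{BEJM17}.

\begin{proposition}\label{prop:sound}
Under \LT{}, every fair execution from a configuration $C$ reaches a terminal configuration that is potentially reachable from $C$. In particular, $\WSSS \subseteq \WS$.
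\end{proposition}

\section{One protocol for every Presburger predicate}\label{sec:expr}

Let $\varphi$ be a Presburger predicate on $\N^\Sigma$. By quantifier elimination~\cite{Pre29}, it is a boolean combination of comparisons and congruences between linear forms and constants. Collecting the $d$ linear forms into a vector, we can write
\[
  \varphi(X) = \psi\Bigl(\sum_{\sigma \in \Sigma} X(\sigma)\, a_\sigma\Bigr), \qquad a_\sigma \in \Z^d.
\]
Here $\psi(v)$ is a boolean combination of $d$ \emph{tests}. The $j$th test is either a \emph{threshold test} $v_j < c_j$ or a \emph{remainder test} $v_j \equiv c_j \pmod{m_j}$, where $c_j \in \Z$ and $m_j \geq 2$.

For $u,v \in \Z^d$, write $u \sim v$ if $u_j = v_j$ in each threshold coordinate and $u_j \equiv v_j \pmod{m_j}$ in each remainder coordinate. This equivalence is compatible with addition, and $u \sim v$ implies $\psi(u) = \psi(v)$. Choose an integer $M$ larger than every $|c_j|$, every $m_j$, and the absolute value of every entry of every $a_\sigma$. Let $V = \{-M, \dots, M\}^d$ and $\|v\| = \sum_j |v_j|$.

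\paragraph{The protocol.}
The states of $\PP_\varphi$ are $Q = \{\star, 0, 1\} \times V$. An agent in state $(\star,u)$ is a \emph{leader} with value $u$ and output $\psi(u)$. An agent in state $(b,v)$, with $b \in \{0,1\}$, is a \emph{follower} with value $v$ and output $b$. The input map is $I(\sigma) = (\star, a_\sigma)$. The transitions are the identities $(p,q) \mapsto (p,q)$ and, for all $u,v,u',v' \in V$ and $b \in \{0,1\}$:
\begin{align*}
  \textit{elect:}   \quad & (\star,u), (\star,v) \mapsto (\star,u), (0,v), \\
  \textit{collect:} \quad & (\star,u), (b,v) \mapsto (\star,u'), (b,v') && \text{if } u' + v' \sim u + v \text{ and } \|v'\| < \|v\|, \\
  \textit{tell:}    \quad & (\star,u), (b,v) \mapsto (\star,u), (\psi(u),v) && \text{if } b \neq \psi(u).
\end{align*}
All transitions given by these three rules are non-silent.

\begin{proposition}\label{prop:lt}
$\PP_\varphi$ satisfies \LT{}.
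\end{proposition}

\begin{proof}
Let $T_2$ consist of the identities and of the \emph{tell} transitions with $\psi(u) = 0$, and let $T_1 = T \setminus T_2$. Every step of $T_1$ lexicographically decreases the triple
\[
  \bigl(\text{number of leaders},\ \ \text{sum of $\|v\|$ over the followers},\ \ \text{number of followers with output } 0\bigr).
\]
Every non-silent step of $T_2$ decreases the number of followers with output $1$. This proves (a).

Condition (b) is trivial for $T_1$. Consider a non-silent step of $T_2$ from a $T_1$-terminal configuration. Since \emph{elect} is disabled, the leader involved is the only leader, and it has output $0$. The step changes nothing but the output of a follower, so \emph{elect} and \emph{collect} stay disabled. The remaining transitions of $T_1$ need a leader with output $1$, and there is none.
\end{proof}

\begin{proposition}\label{prop:sc}
If $I(X) \ptrans{x} C$ and $C$ is terminal, then all agents of $C$ have output $\varphi(X)$. In particular, $\PP_\varphi$ satisfies \SC{}.
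\end{proposition}

\begin{proof}
Let $L$ be the set of leader states. Every transition that consumes from $L$ produces into $L$, so $L$ is a $(\supp x)$-trap. If $C(L) = 0$, then by the trap condition no transition of $\supp x$ produces into $L$. Hence none consumes from $L$, and the flow equation gives the contradiction $C(L) = |X| > 0$. So $C$ has a leader, say with value $u$. Since \emph{elect} and \emph{tell} are disabled, this leader is unique and all agents have output $\psi(u)$.

Let $s \in \Z^d$ be the sum of the values of all agents of $C$. Each transition preserves the sum of values up to $\sim$. The flow equation therefore gives $s \sim \sum_\sigma X(\sigma)a_\sigma$, and so $\psi(s) = \varphi(X)$. It remains to show that $u$ and $s$ agree on every test.

Suppose they disagree on test $j$, and let $\varepsilon \in \{-1,1\}$ be the sign of $s_j - u_j$. As $s - u$ is the sum of the values of the followers, some follower has a value $v$ with $\varepsilon v_j > 0$. Change $u$ and $v$ in coordinate $j$ only, as follows.
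\begin{itemize}
\item For a remainder test, replace $(u_j,v_j)$ by $((u_j + v_j) \bmod m_j,\ 0)$.
\item For a threshold test, replace $(u_j,v_j)$ by $(u_j + \varepsilon,\ v_j - \varepsilon)$. Here $u_j < c_j < M$ if $\varepsilon = 1$, and $u_j \geq c_j > -M$ if $\varepsilon = -1$.
\end{itemize}
In both cases the new values lie in $V$, their sum is unchanged up to $\sim$, and $\|v\|$ decreases. So $C$ enables \emph{collect}, although it is terminal.
\end{proof}

\begin{theorem}\label{thm:expr}
The classes \WSSS{} and \WS{} compute the same predicates, namely the Presburger predicates.
\end{theorem}

\begin{proof}
For every Presburger predicate $\varphi$, the protocol $\PP_\varphi$ is in \WSSS{} by Propositions~\ref{prop:lt} and~\ref{prop:sc}. It computes $\varphi$ by Propositions~\ref{prop:sound} and~\ref{prop:sc}. For the converse inclusions, $\WSSS \subseteq \WS$, and every predicate computed by a population protocol is Presburger by the theorem of Angluin, Aspnes, Eisenstat and Ruppert~\cite{AAER07}, which~\cite{BEJM17} also invokes at this point.
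\end{proof}

\section{Conclusion and further work}\label{sec:conclusion}

We have derived the \DP{} bound for \WSSS{} from Farkas' lemma and a bound of four agents, and its expressiveness from one protocol with three rules. The proof involves no algorithm for linear programs, no maximal traps or siphons, and no products of protocols. We have not revisited the auxiliary results of~\cite{BEJM17}, such as the membership of particular protocols from the literature or the lower bound for general silent protocols, since Theorems~\ref{thm:dp} and~\ref{thm:expr} do not depend on them.

The formula $\Psi$ has $O(|Q| + |T|)$ variables and decides \SC{} in one query, whereas the tool of~\cite{BEJM17} adds traps and siphons in a refinement loop. Which of the two is faster in practice is a question for experiments.

\appendix

\section{Deferred proof from Section~\ref{sec:dp}}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
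From any configuration, fire non-silent transitions of $T_1$ for as long as possible, then those of $T_2$, and so on. Each phase ends by Definition~\ref{def:lt}(a). By (b), the configuration after phase $i$ is $(T_1 \cup \dots \cup T_i)$-terminal. So every configuration can reach a terminal one.

Steps preserve the number of agents, so a fair execution from $C$ visits some configuration infinitely often. By fairness, it then visits every configuration reachable from that one. In particular it reaches a terminal configuration $C'$, where it stays.

Let $x$ count the transitions fired on the way from $C$ to $C'$, and let $U = \supp x$. The flow equation clearly holds. Once a transition of $U$ has produced into a $U$-trap, no later step by $U$ can empty that trap, so the trap is nonempty in $C'$. This is the trap condition. The siphon condition follows by reading the steps backwards. Hence $C \ptrans{x} C'$.

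If $C$ is initial and \SC{} holds, then all agents of $C'$ have the same output, and this output depends only on $C$. So the protocol is well-specified.
\end{proof}

\end{document}
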